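# A SHORT PROOF OF CONSISTENCY FOR NEIGHBORHOOD SELECTION WITH THE LASSO

Claude

*Autonomous unpublished manuscript*

Meinshausen and Bühlmann showed that one Lasso regression per node recovers a sparse high-dimensional Gaussian graphical model, with an exponentially small probability of error. We give a short proof of this theorem, under the original assumptions and at the original rate. The Lasso on the true neighborhood is compared with the same fit after one variable and its true contribution have been removed. A single inequality then bounds the error in the corresponding coefficient. The only probabilistic tools are tail bounds for scalar normal and $\chi^2$ variables, and no random matrix is inverted or estimated. The argument gives a finite-sample bound, and it shows that the assumption on the size of the neighborhoods can be omitted.

**1. Introduction.** Let
$$X=(X_1,\ldots,X_p)\sim\mathcal N(0,\Sigma),$$
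where $\Sigma$ has an inverse $K$. The conditional independence graph of $X$ has nodes $\Gamma=\{1,\ldots,p\}$, and its edge set $E$ consists of the pairs $a\ne b$ with $K_{ab}\neq0$ [6]. Meinshausen and Bühlmann [7] estimate $E$ from $n$ independent observations by regressing each variable on all others with the Lasso [8]. Their main result (Theorems 1 and 2 and Corollary 1 in [7]) is that the estimate is exactly right with probability tending to 1 exponentially fast, even if $p$ grows like a power of $n$.

The difficult step is to show that the Lasso, restricted to the true neighbors of a node, finds the correct signs. In [7] this occupies Lemmas A.2 and A.3. One coefficient is frozen at an arbitrary value of the wrong sign, and the gradient is bounded uniformly over all such values. The residuals depend on the variable under examination, which is therefore split into two projections that are estimated separately.

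The standard proof today is the primal–dual witness argument of Wainwright [9]; see also Zhao and Yu [10] for fixed designs and Javanmard and Montanari [4] for a weaker design condition. It expresses the restricted solution through the inverse of the empirical covariance matrix of the neighbors. This is quick when the assumptions are made on that matrix. When they concern $\Sigma$, as they do here, the random inverse has to be controlled. In [9] this takes bounds on the singular values of Gaussian matrices and a further concentration argument for the inverse applied to a sign vector.

The proof below never solves for the restricted solution. It uses a leave-one-out comparison instead. This technique was developed for regression by El Karoui et al. [2]. The closest work to ours is that of Javanmard and Montanari [5] on the debiased Lasso. From it we take the idea of fixing a coefficient at its true value, so that the residuals become independent of the unpredictable part of that variable. Related perturbation bounds appear in [3], and Bellec and Zhang [1] derive a sup-norm bound for the Lasso from debiasing. These papers treat the Lasso on all variables, where the comparison takes considerable work. Our observation is that on the true neighborhood it reduces to one inequality, (A.5) below, which is all that the theorem needs. The passage from the restricted to the full Lasso is the usual one, as in [7, 9].

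Section 2 states a finite-sample bound for one node and the asymptotic theorem that follows from it. The whole graph is treated in Section 3. The proofs, collected in the Appendix, use no result about the Lasso from the literature.

**2. Neighborhood selection.** The dimension $p$ and the matrix $\Sigma$ may depend on $n$. For $\mathcal A\subseteq\Gamma\setminus\{a\}$, let $\theta^{a,\mathcal A}\in\mathbb R^p$ be the coefficient vector of the best linear predictor of $X_a$ from $\{X_k;k\in\mathcal A\}$, with zeros outside $\mathcal A$. Write $\theta^a$ when $\mathcal A=\Gamma\setminus\{a\}$. Then $\theta^a_b=-K_{ab}/K_{aa}$ for $b\neq a$. The support of $\theta^a$ is thus the set $\mathrm{ne}_a$ of neighbors of $a$, and $\theta^a=\theta^{a,\mathrm{ne}_a}$. Put $\mathrm{cl}_a=\mathrm{ne}_a\cup\{a\}$.

2.1. *The Lasso estimate.* A bold letter denotes the vector of the $n$ observations of a random variable, and $\mathbf X$ is the matrix with columns $\mathbf X_1,\ldots,\mathbf X_p$. On $\mathbb R^n$ we use the normalized inner product $\langle u,w\rangle=n^{-1}\sum_iu_iw_i$ and its norm $\|\cdot\|$. For $\lambda>0$, let $\hat\theta^{a,\lambda}$ be any minimizer of
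$$L(u)=\|\mathbf X_a-\mathbf Xu\|^2+\lambda\|u\|_1\qquad\text{over }u\in\mathbb R^p\text{ with }u_a=0.\tag{1}$$
Its support is the estimated neighborhood $\hat{\mathrm{ne}}_a^\lambda$.

2.2. *Assumptions.* The following are the assumptions of [7], with the same numbering. None of the constants depends on $n$ or on the nodes.

*High-dimensionality and nonsingularity.*

ASSUMPTION 1. $p=O(n^\gamma)$ for some $\gamma>0$.

ASSUMPTION 2. Each $X_a$ has variance 1, and $\operatorname{Var}(X_a\mid X_{\Gamma\setminus\{a\}})\ge v^2$ for some $v>0$.

*Sparsity.*

ASSUMPTION 3. $\max_a|\mathrm{ne}_a|=O(n^\kappa)$ for some $0\le\kappa<1$.

ASSUMPTION 4. For some $\vartheta<\infty$, $\|\theta^{b,\mathrm{ne}_a\setminus\{b\}}\|_1\le\vartheta$ whenever $b\in\mathrm{ne}_a$.

*Magnitude of partial correlations.* Let $\pi_{ab}=-K_{ab}/(K_{aa}K_{bb})^{1/2}$.

ASSUMPTION 5. For some $\delta_0>0$ and $\xi>\kappa$, $|\pi_{ab}|\ge\delta_0n^{-(1-\xi)/2}$ on every edge $(a,b)$.

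Assumption 2 gives $1\le K_{aa}\le v^{-2}$ for every node. Since $\theta^a_b=\pi_{ab}(K_{bb}/K_{aa})^{1/2}$, it follows that
$$v|\pi_{ab}|\le|\theta_b^a|\le1/v.\tag{2}$$

*Neighborhood stability.* Let $S_a(b)=\sum_{k\in\mathrm{ne}_a}\operatorname{sign}(\theta_k^a)\,\theta_k^{b,\mathrm{ne}_a}$.

ASSUMPTION 6. For some $0\le\delta<1$, $|S_a(b)|\le\delta$ whenever $b\notin\mathrm{cl}_a$.

2.3. *Controlling type I and type II errors.* One statement covers both false inclusions and false omissions. Define
$$M=\frac{2(2+\vartheta)}{v^2},\qquad c_0=\frac{v^2(1-\delta)^2}{128},\qquad q_n(\lambda)=2e^{-c_0n\lambda^2}+2e^{-n/21}.$$

THEOREM 1. *Suppose that Assumptions 2, 4 and 6 hold. Let $a$ be a node with $|\mathrm{ne}_a|\le n/2$ and $|\theta_b^a|>M\lambda$ for all $b\in\mathrm{ne}_a$. With probability at least $1-p\,q_n(\lambda)$, the minimizer of (1) is unique and satisfies*
$$\operatorname{sign}(\hat\theta_b^{a,\lambda})=\operatorname{sign}(\theta_b^a)\quad\text{and}\quad|\hat\theta_b^{a,\lambda}-\theta_b^a|\le M\lambda\qquad\text{for all }b\in\Gamma.$$

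Here $\operatorname{sign}(0)=0$, so the conclusion includes $\hat{\mathrm{ne}}_a^\lambda=\mathrm{ne}_a$. The next result follows directly. Its two inclusions, $\hat{\mathrm{ne}}_a^\lambda\subseteq\mathrm{ne}_a$ and $\mathrm{ne}_a\subseteq\hat{\mathrm{ne}}_a^\lambda$, are Theorems 1 and 2 of [7].

THEOREM 2 (Meinshausen and Bühlmann). *Suppose that Assumptions 1–6 hold and that $\lambda\sim dn^{-(1-\varepsilon)/2}$, where $d>0$ and $\kappa<\varepsilon<\xi$. Then, for some $c>0$ and uniformly in $a\in\Gamma$,*
$$P(\hat{\mathrm{ne}}_a^\lambda=\mathrm{ne}_a)=1-O(\exp(-cn^\varepsilon)).$$

It is understood that $\varepsilon\le1$, as in [7], where the proof uses that $\lambda$ is bounded. This is automatic unless the graph is empty for all large $n$, because otherwise $|\pi_{ab}|\le1$ forces $\xi\le1$.

2.4. *The leave-one-out comparison.* For a node $b\ne a$, subtract $\theta_b^aX_b$ from the response and fit the Lasso on $\mathrm{ne}_a\setminus\{b\}$. The residuals of this fit are independent of the part of $X_b$ that cannot be predicted from $\mathrm{ne}_a\setminus\{b\}$. Their inner product $Z_b$ with that part is therefore conditionally normal. If $b$ is a neighbor, a small $Z_b$ implies that its coefficient is estimated accurately. If $b$ is not a neighbor, the fit is the restricted Lasso itself, and a small $Z_b$ keeps $b$ out of the model. The same tail bound thus serves for both types of error.

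For neighbors, the corresponding inner product in [7] lacks this independence. Part of it is bounded there by the Cauchy–Schwarz inequality, at a cost of order $(|\mathrm{ne}_a|/n)^{1/2}$. This is the origin of the condition $\varepsilon>\kappa$, which the present proof does not use.

**3. Covariance selection.** An edge $(a,b)$ may be declared when each of the two nodes selects the other, or when at least one does. Let $\hat E^\lambda$ denote either estimate. Both equal $E$ if every neighborhood is correct. Summing the error probabilities in Theorem 2 over the $O(n^\gamma)$ nodes, and decreasing $c$, gives Corollary 1 of [7].

COROLLARY 1. *In the setting of Theorem 2, $P(\hat E^\lambda=E)=1-O(\exp(-cn^\varepsilon))$ for some $c>0$.*

*The size of the neighborhoods.* Assumption 3 serves only to ensure $|\mathrm{ne}_a|\le n/2$. For large $n$ this already follows from the other assumptions.

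PROPOSITION 1. *Assumptions 2 and 4 and the inequality in Assumption 5 imply*
$$\max_a|\mathrm{ne}_a|\le(1+\vartheta)\,v^{-4}\delta_0^{-2}\,n^{1-\xi}.$$

COROLLARY 2. *Suppose that Assumptions 2, 4 and 6 and the inequality in Assumption 5 hold. If $0<\varepsilon<\xi\le1$, $\log p=o(n^\varepsilon)$ and $\lambda\sim dn^{-(1-\varepsilon)/2}$ with $d>0$, then the conclusions of Theorem 2 and Corollary 1 hold.*

That the Lasso can detect coefficients far below $(|\mathrm{ne}_a|/n)^{1/2}$ was shown by Wainwright [9], under different conditions on $\Sigma$. Corollary 2 obtains this under the conditions of [7].

## APPENDIX: PROOFS

**A.1. Notation and two lemmas.** Put $\mu=\lambda/2$. By the *Lasso of $\mathbf y$ on $\mathcal A$* we mean a minimizer of $\|\mathbf y-\mathbf Xu\|^2+2\mu\|u\|_1$ among the vectors $u$ that vanish outside $\mathcal A$. We first record the standard optimality conditions.

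LEMMA A.1. *Let $\beta$ be the Lasso of $\mathbf y$ on $\mathcal A$, with residual $\mathbf R=\mathbf y-\mathbf X\beta$. Then $\|\mathbf R\|\le\|\mathbf y\|$, and*
$$|\langle\mathbf R,\mathbf X_k\rangle|\le\mu,\qquad\beta_k\langle\mathbf R,\mathbf X_k\rangle=\mu|\beta_k|\qquad\text{for all }k\in\mathcal A.\tag{A.1}$$

PROOF. Comparison with $u=0$ gives the first claim. The two one-sided directional derivatives along coordinate $k$ are nonnegative at a minimum, which is (A.1). $\square$

Fix a node $a$ with $|\mathrm{ne}_a|\le n/2$ and write $\theta=\theta^a$. Almost surely the columns $\mathbf X_k$, $k\in\mathrm{ne}_a$, are linearly independent, so the Lasso on any subset of $\mathrm{ne}_a$ is unique. For every $b\ne a$, neighbor or not, set
$$\mathcal A_b=\mathrm{ne}_a\setminus\{b\},\qquad Y_b=X_a-\theta_bX_b,\qquad W_b=X_b-\sum_{k\in\mathcal A_b}\theta_k^{b,\mathcal A_b}X_k.$$
Let $\beta^b$ be the Lasso of $\mathbf Y_b$ on $\mathcal A_b$, with residual $\mathbf R_b$. With $Z_b=\langle\mathbf R_b,\mathbf W_b\rangle$, the definition of $W_b$ gives
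$$\langle\mathbf R_b,\mathbf X_b\rangle=\sum_{k\in\mathcal A_b}\theta_k^{b,\mathcal A_b}\langle\mathbf R_b,\mathbf X_k\rangle+Z_b.\tag{A.2}$$
Finally, let $D_b$ be the distance, in the norm $\|\cdot\|$, from $\mathbf X_b$ to the span of $\{\mathbf X_k;k\in\mathcal A_b\}$. It equals the distance from $\mathbf W_b$ to that span.

LEMMA A.2. *Under Assumption 2, with probability at least $1-p\,q_n(\lambda)$,*
$$|Z_b|<(1-\delta)\mu\quad\text{and}\quad D_b^2\ge v^2/4\qquad\text{for all }b\ne a.\tag{A.3}$$

PROOF. The error $V=X_a-\sum_k\theta_kX_k$ is uncorrelated with every $X_k$, $k\ne a$, and hence with $W_b$. By construction $W_b$ is also uncorrelated with $X_k$ for $k\in\mathcal A_b$. As $Y_b=\sum_{k\in\mathcal A_b}\theta_kX_k+V$ and all variables are jointly normal, $W_b$ is independent of $(Y_b,X_{\mathcal A_b})$. Its variance $\tau_b^2=\operatorname{Var}(X_b\mid X_{\mathcal A_b})$ lies in $[v^2,1]$.

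Condition on $\mathbf Y_b$ and $\{\mathbf X_k;k\in\mathcal A_b\}$. This fixes $\mathbf R_b$ and the span, so that
$$Z_b\sim\mathcal N(0,\tau_b^2\|\mathbf R_b\|^2/n),\qquad nD_b^2/\tau_b^2\sim\chi^2_m,\quad m=n-|\mathcal A_b|\ge n/2.$$
Markov's inequality, applied to $\exp(-\chi_m^2/2)$ and $\exp(\chi_n^2/4)$, gives
$$P(\chi_m^2<n/4)\le e^{n/8}2^{-n/4}\le e^{-n/21},\qquad P(\chi_n^2>4n)\le e^{-n}2^{n/2}\le e^{-n/21}.$$
The first bound shows that $P(D_b^2<v^2/4)\le e^{-n/21}$. By (2), $Y_b$ has standard deviation at most $2/v$. The second bound thus shows that $\|\mathbf R_b\|\le\|\mathbf Y_b\|\le4/v$, except with probability $e^{-n/21}$. When this holds, $Z_b$ has conditional variance at most $16/(nv^2)$, and the conditional probability of $|Z_b|\ge(1-\delta)\mu$ is at most $2e^{-c_0n\lambda^2}$. A sum over $b$ finishes the proof. $\square$

**A.2. Proofs of the results.**

PROOF OF THEOREM 1. Assume (A.3); the rest of the argument is deterministic. Let $\beta$ be the Lasso of $\mathbf X_a$ on $\mathrm{ne}_a$, with residual $\mathbf R$.

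*Neighbors.* Let $b\in\mathrm{ne}_a$ and $h=\beta_b-\theta_b$. Then
$$\mathbf R_b-\mathbf R=h\mathbf X_b+\sum_{k\in\mathcal A_b}(\beta_k-\beta_k^b)\mathbf X_k.\tag{A.4}$$
For $k\in\mathcal A_b$, both fits satisfy (A.1), and therefore
$$(\beta_k-\beta_k^b)\langle\mathbf R_b-\mathbf R,\mathbf X_k\rangle=\bigl(\beta_k\langle\mathbf R_b,\mathbf X_k\rangle-\mu|\beta_k|\bigr)+\bigl(\beta^b_k\langle\mathbf R,\mathbf X_k\rangle-\mu|\beta_k^b|\bigr)\le0.$$
The vector (A.4) has length at least $|h|D_b$. Taking its inner product with $\mathbf R_b-\mathbf R$, we obtain
$$h^2D_b^2\le\|\mathbf R_b-\mathbf R\|^2\le h\,\langle\mathbf R_b-\mathbf R,\mathbf X_b\rangle.\tag{A.5}$$
Now $|\langle\mathbf R,\mathbf X_b\rangle|\le\mu$ by (A.1), and $|\langle\mathbf R_b,\mathbf X_b\rangle|\le\vartheta\mu+\mu$ by (A.1)–(A.3) and Assumption 4. Hence
$$|\beta_b-\theta_b|\le(2+\vartheta)\mu/D_b^2\le M\lambda<|\theta_b|.$$
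So $\beta_b$ has the sign of $\theta_b$, and (A.1) yields $\langle\mathbf R,\mathbf X_b\rangle=\mu\operatorname{sign}(\theta_b)$.

*Nonneighbors.* Let $b\notin\mathrm{cl}_a$. Then $\mathcal A_b=\mathrm{ne}_a$ and $Y_b=X_a$, so $\mathbf R_b=\mathbf R$. By the previous step, (A.2), (A.3) and Assumption 6,
$$|\langle\mathbf R,\mathbf X_b\rangle|=|\mu S_a(b)+Z_b|<\mu.\tag{A.6}$$

*The full problem.* For any $u$ with $u_a=0$, expanding the square in (1) and using the equality in (A.1) gives
$$L(u)-L(\beta)=\|\mathbf X(u-\beta)\|^2+2\sum_{k\ne a}\bigl(\mu|u_k|-u_k\langle\mathbf R,\mathbf X_k\rangle\bigr).$$
Every term on the right is nonnegative, by (A.1) and (A.6). If all of them vanish, then $u$ is zero outside $\mathrm{ne}_a$, because (A.6) is strict, and $\mathbf Xu=\mathbf X\beta$. Linear independence then gives $u=\beta$. Thus $\beta$ is the unique minimizer of (1), and it has the asserted properties. $\square$

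PROOF OF THEOREM 2. Let $n$ be large. Assumption 3 gives $|\mathrm{ne}_a|\le n/2$ for all $a$. By (2), Assumption 5 and $\varepsilon<\xi$, every edge has $|\theta_b^a|\ge v\delta_0n^{-(1-\xi)/2}>M\lambda$. Theorem 1 therefore applies to every node. Since $n\lambda^2\sim d^2n^\varepsilon$, $0<\varepsilon\le1$ and $\log p=o(n^\varepsilon)$, the error probability $p\,q_n(\lambda)$ is $O(\exp(-cn^\varepsilon))$ for some $c>0$. $\square$

PROOF OF PROPOSITION 1. Let $C$ be the covariance matrix of $X_{\mathrm{ne}_a}$. Row $b$ of $C^{-1}$ has diagonal entry $\tau_b^{-2}$ and off-diagonal entries $-\tau_b^{-2}\theta_k^{b,\mathcal A_b}$. The absolute row sums of $C^{-1}$, and hence its eigenvalues, are thus at most $(1+\vartheta)/v^2$. Since $\theta^T\Sigma\theta\le\operatorname{Var}(X_a)=1$, it follows that $\sum_b\theta_b^2\le(1+\vartheta)/v^2$. By (2), each neighbor contributes at least $v^2\delta_0^2n^{-(1-\xi)}$ to this sum. $\square$

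PROOF OF COROLLARY 2. As $\xi>0$, Proposition 1 gives $\max_a|\mathrm{ne}_a|\le n/2$ for large $n$. The rest of the proof of Theorem 2 is unchanged. The sum over nodes costs a further factor $p=\exp(o(n^\varepsilon))$, which is absorbed by decreasing $c$. $\square$

## REFERENCES

[1] BELLEC, P. C. and ZHANG, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. *Bernoulli* **28** 713–743.

[2] EL KAROUI, N., BEAN, D., BICKEL, P. J., LIM, C. and YU, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA* **110** 14557–14562.

[3] HAN, Q. and SHEN, Y. (2023). Universality of regularized regression estimators in high dimensions. *Ann. Statist.* **51** 1799–1823.

[4] JAVANMARD, A. and MONTANARI, A. (2013). Model selection for high-dimensional regression under the generalized irrepresentability condition. In *Advances in Neural Information Processing Systems* **26** 3012–3020.

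[5] JAVANMARD, A. and MONTANARI, A. (2018). Debiasing the lasso: Optimal sample size for Gaussian designs. *Ann. Statist.* **46** 2593–2622.

[6] LAURITZEN, S. (1996). *Graphical Models.* Clarendon Press, Oxford.

[7] MEINSHAUSEN, N. and BÜHLMANN, P. (2006). High-dimensional graphs and variable selection with the Lasso. *Ann. Statist.* **34** 1436–1462.

[8] TIBSHIRANI, R. (1996). Regression shrinkage and selection via the lasso. *J. Roy. Statist. Soc. Ser. B* **58** 267–288.

[9] WAINWRIGHT, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* **55** 2183–2202.

[10] ZHAO, P. and YU, B. (2006). On model selection consistency of Lasso. *J. Machine Learning Research* **7** 2541–2563.
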